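\documentclass[10pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,enumerate,cite}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{construction}{Construction}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\vc}{\boldsymbol{c}}
\newcommand{\vx}{\boldsymbol{x}}
\newcommand{\vy}{\boldsymbol{y}}
\newcommand{\vz}{\boldsymbol{z}}
\newcommand{\bsg}{\boldsymbol{\sigma}}
\newcommand{\one}{\mathbf{1}}

\title{Low-Power Cooling Codes from Modular Addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An $(n,t,w)$ low-power cooling code sends a message over $n$ wires by switching at most $w$ wires, none of which is among the $t$ hottest. Chee, Etzion, Kiah, Vardy, and Wei constructed efficiently encodable and decodable $(qw,q-1,w)$ codes of size $q^{w-1}$, where $q$ is a prime power and $q\ge 2w-2$. Their proof goes through linear codes, MDS codes, and erasure decoding.

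We prove this theorem in a few lines, for all positive integers $q$ and $w$, using only addition modulo $q$. Encoding takes at most $q+w-2$ additions and subtractions, and decoding takes $w-1$ subtractions. The codes that Chee et al.\ obtain from general linear codes turn out to be subcodes of this single code. Their error-correcting version also follows, under a weaker condition on $q$.
\end{abstract}

\section{Introduction}

A wire of an on-chip bus consumes energy and heats up whenever its state changes. Coding can limit both effects. With this aim, Chee, Etzion, Kiah, and Vardy~\cite{CEKV} introduced \emph{low-power cooling (LPC) codes}, in which each transmission
\begin{enumerate}[(A)]
\item leaves the $t$ hottest wires unchanged, and
\item switches no more than $w$ wires altogether.
\end{enumerate}
The sender knows which wires are hot, but the receiver does not. We describe a transmission by the set of wires that it switches.

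\begin{definition}
Let $X$ be a set of $n\ge t+w$ wires. An \emph{$(n,t,w)$-LPC code} of size $M$ consists of $M$ pairwise disjoint families of subsets of $X$. The families are called \emph{codesets} and their members are called \emph{blocks}. Every block has at most $w$ elements, and for every $t$-subset $S$ of $X$, every codeset contains a block disjoint from $S$. If all blocks have exactly $w$ elements, the code is a \emph{constant-power cooling (CPC) code}.
\end{definition}

The main theorem of Chee, Etzion, Kiah, Vardy, and Wei~\cite{CEKVW}, restated below as Theorem~\ref{thm:known}, turns linear codes into CPC codes. Applied to MDS codes, it gives efficient codes of size $(n/w)^{w-1}$, which is the best possible order of magnitude for fixed $w$. This paper gives a simpler proof, with the following results.

\begin{enumerate}[(I)]
\item For all positive integers $q$ and $w$ we give a $(qw,q-1,w)$-CPC code of size $q^{w-1}$. The proof needs no field, no auxiliary code, and no lemma. The encoder and the decoder only add and subtract.
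\item We show that each code in the main theorem of~\cite{CEKVW} is obtained from this one by discarding codesets and renaming wires.
\item We obtain codes of size $q^{w-e-1}$ that correct $e$ errors for every prime power $q\ge w$. The condition in~\cite{CEKVW} is $q\ge 2w-e-1$.
\end{enumerate}

The method is to append a zero to the message and then add one constant to all the symbols. This device is not new. Wachter-Zeh and Yaakobi~\cite[Theorem~4]{WY} use it, with the same pigeonhole argument and the same decoder, to keep the symbol $0$ out of fewer than $q$ defective memory cells. Al Kim, Puchinger, and Wachter-Zeh~\cite{APW} combine it with error correction. As a set system, our code is the folklore cyclic decomposition of the complete $w$-partite hypergraph into perfect matchings; the case $q=2$, $w=4$ appears, for instance, in~\cite[Section~3.1]{Quad}. The codesets of~\cite{CEKVW} are also written as cosets of a line in Section~III-B of that paper. Our contribution is the observation that the device by itself proves the theorem of~\cite{CEKVW} and removes its hypotheses. We know of no earlier source for this observation.

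Section~\ref{sec:known} fixes notation and states the theorem of~\cite{CEKVW}. Section~\ref{sec:main} contains the new proof, and Section~\ref{sec:ecc} adds error correction. No proof below relies on a cited result. The recursive construction and the domination mappings of~\cite{CEKVW} are separate results and are not treated here.

\section{Upper Bounds and Known Results}
\label{sec:known}

We write $[w]=\{1,\ldots,w\}$ and $\one=(1,\ldots,1)$. The first $w$ entries of a vector $\vc$ form the vector $\vc|_{[w]}$. As usual, $[N,K,D]_q$ lists the length, dimension, and minimum distance of a linear code over $\F_q$.

\subsection{Set Systems}

Let $A$ be an alphabet of size $q$, and arrange $n=qw$ wires in the array $A\times[w]$. As in Kautz and Singleton~\cite{KS}, a word $\vx\in A^w$ is represented by the block
\[
B(\vx)\triangleq\{(x_j,j): j\in[w]\}.
\]
This block has exactly $w$ wires, one in each column, and it determines $\vx$.

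\subsection{Upper Bounds}

The following count is needed only to show that the codes have the optimal order of magnitude. In~\cite{CEKVW} that conclusion is drawn from de Caen's bound on Tur\'an numbers. The argument here is the one used for memory cells in~\cite[Theorem~3]{WY}.

\begin{proposition}
An $(n,t,w)$-LPC code has size at most $1+\frac{1}{t+1}\sum_{i=1}^{w}\binom{n}{i}$. For fixed $w$ and $t=n/w-1$, this is $O(n^{w-1})$.
\end{proposition}
\begin{proof}
At most one codeset contains the empty block. Any other codeset has at least $t+1$ blocks, since otherwise some $t$-subset would contain a wire from each of its blocks. The codesets are disjoint, and there are $\sum_{i=1}^w\binom ni$ possible nonempty blocks.
\end{proof}

\subsection{Some Known Constructions}

For $n=qw$, Baranyai's theorem gives an $(n,q-1,w)$-CPC code of size $\binom{n-1}{w-1}$~\cite{CEKV}. Its proof by network flows does not supply an efficient encoder or decoder; see~\cite{Quad} for the state of this problem for small $w$. Chee et al.\ therefore proposed the following construction. All numbered references to~\cite{CEKVW}, and all comparisons with it, concern the arXiv version of August 2018.

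\begin{construction}[{\cite[Construction~1]{CEKVW}}]
\label{con:linear}
Take an $[N,K,D]_q$ code $\cC$, with coordinates ordered so that its projection on the last $N-D$ positions has dimension $K-1$. Group the codewords into classes according to this projection. Each class gives one codeset, made of the blocks $B(\vc|_{[w]})$ with $\vc$ in the class.
\end{construction}

\begin{theorem}[{\cite[Theorem~13, Corollary~15, and Section~III-B]{CEKVW}}]
\label{thm:known}
Let $q$ be a prime power and $n=qw$.
\begin{enumerate}[(i)]
\item If $N-D+1\le w\le D$, then Construction~\ref{con:linear} gives an $(n,q-1,w)$-CPC code of size $q^{K-1}$.
\item If $q\ge 2w-2$, then there is an $(n,q-1,w)$-CPC code of size $(n/w)^{w-1}$ that can be encoded with $O(n)$ and decoded with $O(w^3)$ multiplications in $\F_q$.
\end{enumerate}
\end{theorem}

The treatment in~\cite{CEKVW} begins with two lemmas on projections of $\cC$ and on ranks of submatrices of its generator matrix. It then proves~(i), deduces~(ii) from the existence of $[q+1,w,q-w+2]_q$ MDS codes, and decodes by correcting erasures. Later work~\cite{ZZ,LTZ,TH,LZY} is concerned mainly with optimal codes that correct nearly $w$ errors. For the parameters considered here, the recent table in~\cite{LZY} quotes the prime-power construction of~\cite{CEKVW}.

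\section{A Simple Construction for Constant-Power Cooling Codes}
\label{sec:main}

We first give the code and its algorithms, which prove Theorem~\ref{thm:known}(ii) without its hypotheses. We then deduce part~(i).

\subsection{CPC Codes Based on Addition}

\begin{construction}
\label{con:shift}
Let $q$ and $w$ be positive integers, and let $A$ be $\Z_q$ or any other abelian group of order $q$. For a message $\bsg=(\sigma_1,\ldots,\sigma_{w-1})\in A^{w-1}$, put $\sigma_w=0$ and define the codeset
\[
\cD_{\bsg}\triangleq\{B(\sigma_1+\lambda,\ldots,\sigma_w+\lambda):\lambda\in A\}.
\]
\end{construction}

\begin{theorem}
\label{thm:main}
For all positive integers $q$ and $w$, the codesets $\cD_{\bsg}$ form a $(qw,q-1,w)$-CPC code of size $q^{w-1}$.
\end{theorem}
\begin{proof}
A block $B(\vx)\in\cD_{\bsg}$ has $w$ wires and determines $\bsg$, because $\sigma_j=x_j-x_w$. So the $q^{w-1}$ codesets are pairwise disjoint.

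A wire $(a,j)$ lies in the block of $\cD_{\bsg}$ indexed by $\lambda$ only when $\lambda=a-\sigma_j$. So $q-1$ hot wires exclude at most $q-1$ of the $q$ values of $\lambda$, and any remaining value gives a block that avoids them all.
\end{proof}

\subsection{Encoding and Decoding Schemes}
\label{sec:coding}

The two paragraphs of the proof are the two algorithms.
\begin{itemize}
\item To encode $\bsg$, mark $a-\sigma_j$ in a table of $q$ bits for each hot wire $(a,j)$. Take an unmarked $\lambda$ and send $B(\sigma_1+\lambda,\ldots,\sigma_{w-1}+\lambda,\lambda)$.
\item To decode $B(\vx)$, output $(x_1-x_w,\ldots,x_{w-1}-x_w)$.
\end{itemize}
The encoder uses $q-1$ subtractions, $w-1$ additions, and $O(q)$ table accesses. The decoder uses $w-1$ subtractions. Neither one multiplies. This completes the proof of Theorem~\ref{thm:known}(ii).

\begin{example}
The values $q=6$ and $w=5$ violate both hypotheses of Theorem~\ref{thm:known}(ii), yet they give a $(30,5,5)$-CPC code of size $6^4$. Let $\bsg=(2,0,5,3)$. The hot wires $(2,1)$, $(3,1)$, $(1,3)$, $(0,4)$, $(5,5)$ exclude $\lambda=0,1,2,3,5$, respectively. The encoder takes $\lambda=4$ and sends $B(0,4,3,1,4)$. The decoder subtracts the last symbol from the others and recovers $(2,0,5,3)$.
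\end{example}

\subsection{CPC Codes Based on Linear Codes}

Under the hypothesis of Theorem~\ref{thm:known}(i) we have $N-w<D$. Two codewords with the same first $w$ entries are therefore equal, that is,
\begin{equation}
\label{eq:inj}
\text{the map } \vc\mapsto\vc|_{[w]} \text{ is injective on } \cC .
\end{equation}
Hence $K\le w$, and any $q^{K-1}$ codesets of Construction~\ref{con:shift} form a code with the parameters in part~(i). To prove part~(i) exactly as stated, we check that Construction~\ref{con:linear} is itself such a selection.

\begin{proof}[Proof of Theorem~\ref{thm:known}(i)]
The projection in Construction~\ref{con:linear} has a one-dimensional kernel $\F_q\vz$, and the classes are its $q^{K-1}$ cosets in $\cC$. The codeword $\vz$ has weight at least $D$ and vanishes outside $[D]$. As $w\le D$, the entries $z_1,\ldots,z_w$ are nonzero. Dividing coordinate $j$ by $z_j$ for each $j\in[w]$ only renames wires, so we may assume $\vz|_{[w]}=\one$. By~\eqref{eq:inj}, the classes now truncate to $q^{K-1}$ distinct cosets of $\F_q\one$. The blocks of such a coset form a codeset of Construction~\ref{con:shift} with $A=\F_q$, so Theorem~\ref{thm:main} applies.
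\end{proof}

The ordering assumed in Construction~\ref{con:linear} is always available. List first the support of a codeword $\vz$ of weight $D$. If $\vc\in\cC$ vanishes outside $[D]$, then $\vc-(c_1/z_1)\vz$ has weight less than $D$ and is zero. So the kernel is $\F_q\vz$.

The proof also shows why MDS codes can be avoided. To reach $K=w$ in part~(i), one needs an MDS code of length at least $2w-1$. After truncation, however, that code is all of $\F_q^w$. The only information retained from it is one vector without zero entries, and $\one$ serves equally well.

\begin{example}
In~\cite[Example~17]{CEKVW}, a $[17,8,9]_9$ code is used to build an $(81,8,9)$-CPC code of size $9^7$. Theorem~\ref{thm:main} with $q=w=9$ gives size $9^8$ for the same parameters.
\end{example}

\section{Error-Correcting CPC Codes}
\label{sec:ecc}

An $(n,t,w)$-CPC code is an \emph{$(n,t,w,e)$-CPECC code} if the message can be recovered whenever the received set differs from the transmitted block in at most $e$ wires. If $\vx$ and $\vy$ differ in $d$ positions, then $B(\vx)$ and $B(\vy)$ differ in $2d$ wires. So a selection of codesets from Construction~\ref{con:shift} corrects $e$ errors as soon as the underlying words are at mutual distance at least $e+1$.

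In Theorem~\ref{thm:known}(i) this distance is at least $D-(N-w)$. That code therefore corrects $w+D-N-1$ errors, which is~\cite[Theorem~18]{CEKVW}. For an explicit selection we use Reed--Solomon codes, as in~\cite[Construction~2]{CEKVW}. That construction stores the message in $w-e-1$ extra evaluation points. We let $\lambda$ be the constant term, and the extra points become unnecessary.

\begin{construction}
\label{con:rs}
Let $q$ be a prime power and $0\le e<w\le q$. Choose distinct $a_1,\ldots,a_w\in\F_q$ with $a_w=0$. In Construction~\ref{con:shift} with $A=\F_q$, keep the codesets of the messages $(f(a_1),\ldots,f(a_{w-1}))$, where $f\in\F_q[Z]$ satisfies $\deg f<w-e$ and $f(0)=0$.
\end{construction}

\begin{theorem}
\label{thm:ecc}
Construction~\ref{con:rs} gives a $(qw,q-1,w,e)$-CPECC code of size $q^{w-e-1}$. It can be encoded with $O(q+w^2)$ and decoded with $O(w^3)$ operations in $\F_q$.
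\end{theorem}
\begin{proof}
Two distinct polynomials of degree less than $w-e$ differ at $e+1$ or more of the points $a_j$. So the $q^{w-e-1}$ choices of $f$ give distinct messages, and by Theorem~\ref{thm:main} their codesets form a CPC code. Its blocks are $B(g(a_1),\ldots,g(a_w))$ with $g=f+\lambda$, so the same fact shows that it corrects $e$ errors. To encode, evaluate $f$ and proceed as in Section~\ref{sec:coding}.

For decoding we use the Welch--Berlekamp method~\cite{WB}. Suppose that the block of $g$ was sent, and that the received set $R$ lacks $r$ of its wires and has $s$ spurious ones, where $r+s\le e$. The decoder computes
\[
\tau=\left\lfloor\frac{|R|-w+e}{2}\right\rfloor=\left\lfloor\frac{s-r+e}{2}\right\rfloor,
\qquad\text{which satisfies } s\le\tau\le e-r.
\]
It then finds polynomials $E$ and $P$, not both zero, such that
\[
\deg E\le\tau,\qquad \deg P<w-e+\tau,\qquad P(a_j)=yE(a_j)\ \text{ for all }(y,j)\in R .
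\]
A solution exists: let $E$ be the product of $Z-a_j$ over the spurious wires $(y,j)$, and let $P=gE$. For any solution, $P-gE$ has degree less than $w-r$. It vanishes at the $w-r$ distinct points $a_j$ of the transmitted wires that lie in $R$. Hence $P=gE$, so $E\ne0$, $g=P/E$, and $f=g-g(0)$. The linear system has at most $2w$ equations and $2w$ unknowns, so Gaussian elimination and the division take $O(w^3)$ operations.
\end{proof}

Since $w\le 2w-e-1$, Theorem~\ref{thm:ecc} covers all the parameters of~\cite[Theorems~19 and~20]{CEKVW}, within the $O(n^3)$ decoding bound given there.

\begin{thebibliography}{99}

\bibitem{APW}
H. Al Kim, S. Puchinger, and A. Wachter-Zeh,
``Error correction for partially stuck memory cells,'' arXiv:1911.02904, 2019.

\bibitem{CEKV}
Y. M. Chee, T. Etzion, H. M. Kiah, and A. Vardy,
``Cooling codes: Thermal-management coding for high-performance interconnects,''
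\emph{IEEE Trans. Inf. Theory}, vol.~64, no.~4, pp.~3062--3085, 2018.

\bibitem{Quad}
Y. M. Chee, T. Etzion, H. M. Kiah, A. Vardy, and C. Wang,
``Explicit Baranyai partitions for quadruples, Part I: Quadrupling constructions,'' arXiv:2007.11626, 2020.

\bibitem{CEKVW}
Y. M. Chee, T. Etzion, H. M. Kiah, A. Vardy, and H. Wei,
``Low-power cooling codes with efficient encoding and decoding,'' arXiv:1808.09535, 2018.
Journal version: \emph{IEEE Trans. Inf. Theory}, vol.~66, no.~8, pp.~4804--4818, 2020.

\bibitem{KS}
W. H. Kautz and R. C. Singleton,
``Nonrandom binary superimposed codes,''
\emph{IEEE Trans. Inf. Theory}, vol.~10, no.~4, pp.~363--377, 1964.

\bibitem{LTZ}
S. Liu, T. Tong, M. Zhang, B. Zhao, and Y. Zhao,
``Bounds and constructions for constant/low-power error-correcting cooling codes,'' arXiv:2608.08742, 2026.

\bibitem{LZY}
S. Liu, Q. Zhang, S. Yu, M. Zhang, and L. Ji,
``Optimal bounds for $(n,t,w,w-2)$-constant-power error-correcting cooling codes,'' arXiv:2611.34386, 2026.

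\bibitem{TH}
T. Tong and S. Hu,
``Improved bounds for constant-power and low-power error-correcting cooling codes,'' arXiv:2609.35061, 2026.

\bibitem{WY}
A. Wachter-Zeh and E. Yaakobi,
``Codes for partially stuck-at memory cells,'' arXiv:1505.03281, 2015.

\bibitem{WB}
L. R. Welch and E. R. Berlekamp,
``Error correction for algebraic block codes,'' U.S. Patent 4,633,470, 1986.

\bibitem{ZZ}
Y. Zhao and X. Zhang,
``On low-power error-correcting cooling codes with large distances,'' arXiv:2412.06223, 2024.

\end{thebibliography}

\end{document}
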